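# Periodic symplectomorphisms of large order on ruled four dimensional manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, on a blown-up symplectic sphere bundle over a surface, every Hamiltonian diffeomorphism of sufficiently large finite order belongs to a periodic Hamiltonian flow. We also prove that every finite group of Hamiltonian diffeomorphisms of such a manifold has a subgroup of bounded index that lies in a Hamiltonian torus, and that the group can be deformed to a group of Kähler automorphisms.

**Contents**

1. Introduction
2. A Nakai criterion for almost complex structures
3. Blowing down to a sphere bundle
4. Finite groups deform to Kähler actions
5. Gradient spheres for a finite group
6. Large order implies circle action

Appendix A. Local modifications

## 1. Introduction

Fix a compact connected symplectic four manifold $(M,\omega)$ and a Hamiltonian diffeomorphism $g$ of finite order. We say that $g$ *extends* if it belongs to a Hamiltonian circle action on $(M,\omega)$. We assume throughout that $M$ is *ruled*, meaning that it is obtained from a symplectic $S^2$-bundle over a closed surface $\Sigma$ by $k\ge 0$ symplectic blow-ups. Apart from $\mathbb{CP}^2$, this class contains every rational surface and every compact four manifold with a Hamiltonian circle action.

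R. Chiang and L. Kessler proved that $g$ always extends when $M$ is an $S^2$-bundle over $S^2$ [CK1]. They then found examples, on blown-up manifolds, that do not extend [CK2]. This leaves two questions. On a fixed $(M,\omega)$, can extension fail for arbitrarily large orders? Can the group $\mathrm{Ham}(M,\omega)$ contain arbitrarily large finite subgroups without containing a circle?

We answer both questions for all ruled manifolds. We show that there is a number $N=N(M,\omega)$ such that **every Hamiltonian diffeomorphism of finite order greater than $N$ extends**, and such that **every finite subgroup of $\mathrm{Ham}(M,\omega)$ has a subgroup of index at most $N$ that lies in a Hamiltonian torus** (Theorem 6.2). So large cyclic actions are restrictions of the circle actions classified by Y. Karshon [K].

The method comes from that classification. A Hamiltonian circle action on a four manifold is controlled by the arrangement of its gradient spheres. Moreover, a cohomology class contains an invariant symplectic form as soon as it is positive on these spheres and on the fixed surfaces. A finite group has no moment map and no gradient flow. However, if the group is large, its invariant holomorphic spheres are arranged like the gradient spheres of a circle action, and they can serve the same purpose.

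In section 2 we prove a version of Nakai's criterion that does not require integrability. In section 3 we blow $M$ down, equivariantly, to a sphere bundle. In section 4 we deform the almost complex structure of that bundle to an integrable one. It follows that every finite group of Hamiltonian diffeomorphisms, of any order, deforms to a group of Kähler automorphisms (Theorem 4.2).

Such a deformation may change the class of $\omega$, so it does not yet give an action that preserves $\omega$. In section 5 we show that, for a large group, the deformation can keep the arrangement of spheres intact and can end at a structure with torus symmetry. In section 6 we use Nakai's criterion to hold the class of $\omega$ fixed along the way.

Our method needs a ruling. It says nothing about four manifolds that are not ruled, or about higher dimensions.

**Sources of the ideas.** The use of gradient spheres together with Nakai's criterion is from [K]. So is the warning that a free gradient sphere between two interior fixed points can appear or disappear when the structure is perturbed. Invariant holomorphic curves were applied to finite groups by W. Chen [C2] and in [CK1, CK2]. Blowing down exceptional spheres of minimal area is the technique of M. Pinsonnault [P]. The proof in section 2 adapts Grauert's method of spreading positivity from a divisor. The taming forms in section 4 are Thurston's, and Lemma A.3 is a form of the blow-down of McDuff and Polterovich [MP].

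**Related works:** The closest results are those of Chiang and Kessler mentioned above. Chen bounded the orders of periodic maps on classes of four manifolds that have no circle action [C1]. Chen, Li and Wu studied symplectic finite group actions on rational surfaces and their resemblance to holomorphic ones [CLW].

I. Mundet i Riera proved that finite subgroups of $\mathrm{Ham}$ have abelian subgroups of bounded index [Mu]. For ruled manifolds, Theorem 6.2 replaces "abelian" by "contained in a torus". Atallah and Shelukhin found large classes of manifolds with no Hamiltonian torsion at all [AS].

Nakai-type criteria for almost complex four manifolds have been approached through inflation; see [Z]. We prove the case that we need directly.

**A technical remark:** A closed two-form $\tau$ *tames* $J$ if $\tau(v,Jv)>0$ for all $v\neq0$. We call $J$ *tame* if some closed form tames it. This is a $C^0$-open condition. A *curve* is a compact irreducible $J$-holomorphic curve. We identify $H_2$ with $H^2$.

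The letter $G$ always denotes a finite group of symplectomorphisms of $(M,\omega)$ that acts trivially on homology. "Invariant" and "fixed" refer to $G$ unless another group is named. By averaging, an invariant tame $J$ is tamed by an invariant form in any class that contains a taming form.

## 2. A Nakai criterion for almost complex structures

**Proposition 2.1.** *Let $J$ be a tame almost complex structure on a compact four manifold $M$. Let $D_1,\dots,D_r$ be distinct curves, each embedded except at finitely many points near which $J$ is integrable. Let $a\in H^2(M;\mathbb R)$ lie in the interior of the cone spanned by the classes $[D_i]$, and suppose that $a\cdot D_i>0$ for all $i$. Then $a$ contains a form that tames $J$.*

*Proof.* Fix a taming form $\tau$ and a Riemannian metric. Choose $\delta>0$ so small that
$$b:=a-\delta[\tau]=\sum b_i[D_i]\quad\text{with all } b_i>0,$$
and that $(b-\delta[\tau])\cdot D_i>0$ for all $i$. Let $D=\bigcup D_i$, and let $Z$ be the finite set of singular points of $D$.

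For each $i$, take a Hermitian line bundle with a unitary connection and a section $s_i$ whose zero set is $D_i$. Near a singular point of $D_i$ we take $s_i$ to be, in some trivialization, a holomorphic defining function. Elsewhere we take it to vanish transversally, with complex linear derivative along $D_i$. In both cases
$$(\nabla s_i)^{0,1}=O(|s_i|).\tag{2.1}$$

*Step 1: a form in the class $b$ that tames $J$ near $D$.*

The class $b-\delta[\tau]$ contains a form $\Theta_0$ that vanishes near $Z$ and whose pullback to each $D_i$ is non-negative. To see this, start with a representative that vanishes near $Z$. On the normalization of $D_i$ it has positive integral. It therefore differs from a non-negative form by the differential of a one-form that vanishes near the preimage of $Z$. Extend these one-forms to $M$, away from $Z$ and from the other curves, and correct the representative by their differentials.

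The form $\Theta_0+\delta\tau$ tames $J$ near $Z$ and is positive on the tangent lines to $D$. Put $\mu_i=f_i\operatorname{Im}(\bar s_i\nabla s_i)$. Here $f_i\ge0$ vanishes near $Z$ and near the other curves, and is positive at those points of $D_i$ where $\Theta_0+\delta\tau$ fails to tame $J$.

At a point of $D_i\smallsetminus Z$, the form $d\mu_i$ is $2f_i$ times the pullback of the fibre area form by $\nabla s_i$. So $d\mu_i(v,Jv)\ge0$, and where $f_i>0$ equality holds only for $v$ tangent to $D_i$. Hence, for large $K$, the form
$$\Theta=\Theta_0+\delta\tau+K\sum d\mu_i$$
tames $J$ at all points of $D$, and so on a neighborhood $U$ of $D$. Its class is $b$.

*Step 2: spreading the positivity.*

Off $D_i$, write $\nabla s_i/s_i=d\log|s_i|+\sqrt{-1}\,\alpha_i$. The form $-d\alpha_i/2\pi$ extends to a smooth representative of $[D_i]$. So there is a smooth one-form $\gamma$ on $M$ such that
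$$\beta=\gamma+\frac1{2\pi}\sum b_i\alpha_i$$
satisfies $d\beta=-\Theta$ off $D$. Let $\psi=\frac1{2\pi}\sum b_i\log|s_i|$.

By (2.1), the $(0,1)$-part of $d\psi+\sqrt{-1}\,\beta$ is bounded. That is, $\beta(Jv)=d\psi(v)+O(|v|)$ and $d\psi(Jv)=-\beta(v)+O(|v|)$. Therefore
$$(d\psi\wedge\beta)(v,Jv)=d\psi(v)^2+\beta(v)^2+O\big((|d\psi(v)|+|\beta(v)|)\,|v|\big)\ \ge\ -C|v|^2$$
on $M\smallsetminus D$, for some constant $C$.

Since all $b_i$ are positive, there is an $x_0$ such that $\{\psi\le x_0\}\subset U$. Given $\epsilon>0$, choose a smooth function $h:\mathbb R\to[0,1]$ that vanishes near $-\infty$, equals $1$ on $[x_0,\infty)$, and satisfies $0\le h'\le\epsilon$. Then $h(\psi)\beta$ is smooth on $M$, and
$$\Theta'=\Theta+d(h(\psi)\beta)=(1-h(\psi))\,\Theta+h'(\psi)\,d\psi\wedge\beta$$
satisfies $\Theta'(v,Jv)\ge-C\epsilon|v|^2$ everywhere. For small $\epsilon$, the form $\Theta'+\delta\tau$ tames $J$, and its class is $a$. ∎

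## 3. Blowing down to a sphere bundle

### 3.1. Holomorphic spheres

We use the following known facts. In each of them, $J$ is tamed by a symplectic form $\tau$ on a ruled manifold.

**(a)** If $b_2\ge3$, each exceptional class of minimal $\tau$-area is represented by an embedded $J$-holomorphic sphere [P, Lemma 1.2]. There are finitely many such classes. The blow-down is again ruled [M2].

**(b)** If $b_2=2$, the $J$-holomorphic spheres in a certain class $F$, which depends only on $\tau$, are the fibres of a smooth fibration over $\Sigma$. If $\Sigma=S^2$, there is a holomorphic section of self intersection $-m\le0$. If $m=0$, the holomorphic sections in that class foliate the manifold. See [M2, AM].

**(c)** The complex blow-up of $J$ at a point near which $J$ is integrable is tame. Every exceptional class is represented by a connected union of $J$-holomorphic spheres, with multiplicities. The same holds for the fibre class of a ruling, and in that case the union can be required to pass through any given point. See [MS].

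We also use positivity of intersections, the adjunction formula, and the regularity of embedded spheres of self intersection zero [MS].

### 3.2. The sphere bundle

**Proposition 3.1.** *There exist an invariant almost complex structure $J$ on $M$, tamed by $\omega$, and an $S^2$-bundle $X$ with a $G$-action and an invariant almost complex structure $J_X$, such that:*

1. *$J_X$ is integrable near a finite set $P$ of fixed points;*
2. *$(M,J)$ is obtained from $(X,J_X)$ by $k$ successive complex blow-ups at fixed points that lie over $P$;*
3. *$J_X$ is tamed by a form whose class belongs to a finite list that depends only on $(M,\omega)$.*

*Proof.* Start with any invariant $J$ tamed by $\omega$. Suppose that we have blown down to a manifold $M'$ with $b_2\ge3$. Suppose that its structure $J'$ is tamed by $\tau$ and is integrable near the set $P'$ of points over which $M\to M'$ is not an isomorphism.

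By (a), an exceptional class of minimal area contains an embedded holomorphic sphere $E$. This is the only curve in its class, so it is invariant. By Lemma A.2 we can make $J'$ integrable near $E$, by a $C^0$-small change outside a fixed neighborhood of $P'$. The induced change on $M$ is also $C^0$-small, so $\omega$ still tames it.

Now contract $E$. By Lemma A.3 the result is tamed by a form whose class is the push-forward of $[\tau]$. At each step there are only finitely many choices for the class of $E$, which gives part 3. ∎

A $C^0$-small change of $J_X$ outside a fixed neighborhood of $P$ does not affect these conclusions. We will make such changes without changing notation.

By (b), $X$ is fibred over $\Sigma$ by holomorphic spheres. The group $G$ preserves their class, so it acts on $\Sigma$.

**Definition 3.2.** We call $G$ *rotational* if two conditions hold. First, either $G$ acts trivially on $\Sigma$, or $\Sigma=S^2$ and $G$ acts on it through a cyclic group. Second, $G$ acts on some invariant fibre through a cyclic group.

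**Lemma 3.3.** *Suppose that each element of $G$ has a fixed point. Then $G$ has a rotational subgroup of index at most $144$. If $G$ is cyclic, it is itself rotational.*

*Proof.* Suppose that $\Sigma$ has positive genus. A homologically trivial map of $\Sigma$ has Lefschetz number at most zero. Each fixed point of a non-trivial orientation preserving periodic map has index one. Since each element of $G$ has a fixed point, $G$ acts trivially on $\Sigma$.

A finite group of orientation preserving diffeomorphisms of $S^2$ is conjugate into $SO(3)$. So it has a cyclic subgroup of index at most $12$, and such a subgroup has fixed points. Apply this to $\Sigma$, if it is a sphere, and then to an invariant fibre. ∎

### 3.3. Invariant sections

**Lemma 3.4.** *Let $G$ be rotational and of order at least $3$. After a small change of $J_X$ away from $P$, there exist two disjoint invariant holomorphic sections $S_0$ and $S_\infty$. If $G$ moves $\Sigma$, their self intersections are $-m$ and $m$, where $m$ is bounded in terms of $(M,\omega)$.*

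*Proof.* First suppose that $G$ acts trivially on $\Sigma$. An element that also acts trivially on one fibre has derivative equal to the identity along that fibre, so it is the identity. Hence $G$ is cyclic and acts faithfully on every fibre.

A generator has two fixed points in each fibre, with multipliers $\zeta$ and $\zeta^{-1}$. These multipliers are different because $|G|\ge3$. So the fixed point set consists of two disjoint sections. They are holomorphic because $G$ preserves $J_X$.

Now suppose that $G$ moves $\Sigma=S^2$. Let $F_0$ be an invariant fibre on which $G$ acts through a cyclic group. By (b) there is a holomorphic section $S_0$ with $S_0^2=-m\le0$. Its area is positive, so part 3 of Proposition 3.1 bounds $m$. If $m>0$, then $S_0$ is unique in its class and hence invariant. If $m=0$, we take for $S_0$ the leaf through a fixed point of $F_0$.

Let $q\in F_0\smallsetminus S_0$ be a fixed point. By Lemma A.1 we may assume that $J_X$ is integrable near $q$, with $F_0$ and $S_0$ still holomorphic. Linearize $G$ near $q$ so that $F_0$ is a coordinate axis. Blow up $m+1$ times, first at $q$ and then at the successive points of the proper transform of the other axis. Let $E_1,\dots,E_{m+1}$ be the classes of the total transforms of the exceptional curves. The class
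$$A=S_0+mF-E_1-\dots-E_{m+1}$$
is exceptional, so by (c) it is represented by a union of holomorphic spheres.

Since $A\cdot F=1$, exactly one of these spheres does not lie in a fibre. It is the proper transform of a section $S'$ in a class $S_0+jF$ with $j\le m$.

Every class of a union of curves in fibres has a unique expression in terms of the components of the fibre over $F_0$, and the coefficients are non-negative. The last exceptional curve has coefficient $1$ in $F$ and in each $E_i$. So it has coefficient $-1$ in $A-S_0$, which shows that $S'\ne S_0$. Then $S'\cdot S_0=j-m\ge0$ forces $j=m$, and $S'$ is disjoint from $S_0$.

The proper transform of $S'$ has class $S_0+mF-\sum\nu_iE_i$ with $\nu_i\in\{0,1\}$. The remaining spheres have total class $\sum(\nu_i-1)E_i$, and the same coefficient argument gives $\nu_i=1$ for all $i$. So the proper transform of $S'$ is the unique curve in the class $A$, and it is invariant. Take $S_\infty=S'$. ∎

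## 4. Finite groups deform to Kähler actions

**Lemma 4.1.** *Let $J_1$ be an invariant almost complex structure on $X$ that agrees with $J_X$ on the tangent spaces to the fibres and induces the same orientation. Then $J_X$ and $J_1$ are joined by a path $J_t$ of invariant tame structures for which all fibres are holomorphic. If two disjoint invariant sections are holomorphic for both $J_X$ and $J_1$, they can be kept holomorphic along the path.*

*Proof.* Let $V$ be the vertical bundle. Choose an invariant complement $H$ that contains the tangent spaces to the given sections. With respect to $V\oplus H$, each of the two structures has the form
$$\begin{pmatrix} j_V&B\\0&j_H\end{pmatrix},\qquad j_VB+Bj_H=0,$$
with the same $j_V$, and with $B=0$ along the sections.

Scale $B$ to zero in both structures. Then join the two structures $j_H$ pointwise by a geodesic in the hyperbolic plane of oriented complex structures on $H$. The resulting path is invariant and keeps the fibres and the sections holomorphic.

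Let $\tau$ tame $J_X$, and let $\sigma$ be the pullback of an area form on $\Sigma$. Then $\tau(v,J_tv)>0$ for non-zero $v\in V$. Also $\sigma(v,J_tv)\ge0$, with equality only on $V$. So $\tau+K\sigma$ tames all the $J_t$ when $K$ is large. ∎

**Theorem 4.2.** *Let $G$ be a finite group of symplectomorphisms of a ruled manifold $(M,\omega)$ that acts trivially on homology. Then $\omega$ is joined, through invariant symplectic forms, to a Kähler form for an invariant complex structure.*

*Proof.* The complex structures on the fibres exhibit $X$ as the $\mathbb{CP}^1$-bundle associated to a principal $PGL_2(\mathbb C)$-bundle on which $G$ acts. Choose an invariant connection on it and an invariant complex structure on $\Sigma$. Together they define an invariant structure $J_1$ on $X$, which is integrable because $\Sigma$ has complex dimension one.

Take the path of Lemma 4.1. By Lemma A.1, we can make it integrable in a path of equivariant charts around each point of $P$, without changing its ends. In these charts, perform for every $t$ the blow-ups that produce $M$ at $t=0$.

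We obtain a smooth family of compact $G$-manifolds, which we trivialize equivariantly. This gives a path of invariant tame structures on $M$, from $J$ to a projective complex structure. The invariant forms that tame a given structure form a non-empty convex set, and each of them tames all nearby structures. The theorem follows. ∎

## 5. Gradient spheres for a finite group

We now refine the path used in the proof of Theorem 4.2.

**Proposition 5.1.** *There is a number $N_0=N_0(M,\omega)$ with the following property. If $G$ is rotational and $|G|>N_0$, there exist a path $J_t$ of invariant tame structures on $M$, an effective action on $M$ of a torus $T\supset G$ with a fixed point, and classes $d_1,\dots,d_r\in H_2(M)$, such that:*

1. *$\omega$ tames $J_0$;*
2. *$J_1$ is a $T$-invariant projective complex structure, and the class of each $T$-invariant curve is a non-negative combination of the $d_i$;*
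3. *for every $t$, each $d_i$ is represented by a $J_t$-holomorphic curve that is embedded except at points near which $J_t$ is integrable.*

*If $\Sigma$ has positive genus, we can take $N_0=2^{k+1}$.*

*Preview of the proof.* We make the sphere bundle toric, or circle invariant, and then repeat the blow-ups. Those at corners are toric. Each of the others starts on a fixed curve, and this determines a circle. Through each starting point there passes an invariant sphere that plays the role of a gradient sphere. We move the starting points together with these spheres, so that no new sphere joins two of them.

*Proof.* We always take $N_0\ge2^{k+1}$. Let $S_0$ and $S_\infty$ be the sections of Lemma 3.4.

*Step 1: the model.*

Each fibre, with its point of $S_\infty$ removed, is a complex line with origin on $S_0$. This identifies $X$ with $\mathbb P(L\oplus\mathbb C)$, for a $G$-equivariant complex line bundle $L$ over $\Sigma$. Choose invariant holomorphic structures on $\Sigma$ and on $L$, and let $J_1$ be the resulting complex structure on $X$. Join $J_X$ to $J_1$ by Lemma 4.1, keeping the two sections holomorphic.

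If $G$ acts trivially on $\Sigma$, it lies in the circle $T$ that rotates the fibres of $L$. In this case we put $Y_t=(X,J_t)$ and define its *boundary* to be $S_0\cup S_\infty$.

If $G$ moves $\Sigma$, then $(X,J_1)$ is a toric surface and $G$ lies in its compact torus $T^2$. We define the boundary of $X$ to be the cycle formed by the two sections and the two invariant fibres. By Lemma A.1 we make $J_t$ integrable near the four nodes of this cycle, keeping the cycle holomorphic. This leaves $J_1$ unchanged, and leaves $J_0$ unchanged near $P$.

Reorder the blow-ups from $X$ to $M$ so that we first perform all those at nodes of the total transform of the boundary. Perform these same blow-ups on $(X,J_t)$ for all $t$. Call the result $Y_t$, and call the total transform of the boundary its boundary. Then $Y_1$ is toric.

In both cases, let $Q\subset Y_0$ be the set of points over which $M\to Y_0$ is not an isomorphism. These points are fixed, so they lie on the boundary. None of them is a node.

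*Step 2: the torus.*

Suppose that $G$ moves $\Sigma$. If $Q$ is empty, take $T=T^2$ and let the $d_i$ be the classes of the boundary components. After trivializing the family $Y_t$ equivariantly, the proposition follows.

Otherwise, let $B$ be a boundary component that meets $Q$. The group $G$ fixes three points of $B$, so it acts trivially on $B$. Let $\chi$ be the primitive character by which $T^2$ acts on the corresponding curve of $Y_1$. Then $G$ lies in the circle $T=\ker\chi$.

The characters of the boundary components are bounded in terms of $m$ and $k$. If $G$ lies in the kernels of two independent characters $\chi$ and $\chi'$, then $|G|\le|\det(\chi,\chi')|$. Choose $N_0$ larger than all these determinants. Then every component that meets $Q$ has character $\pm\chi$. Apart from $B$, there is at most one such component: the one whose ray in the fan is opposite to the ray of $B$.

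*Step 3: the spheres.*

If $G$ acts trivially on $\Sigma$, put $B=S_0$ and $B'=S_\infty$. For $x\in B$, let $\Gamma_t(x)$ be the fibre through $x$.

If $G$ moves $\Sigma$, perform further blow-ups at nodes, if necessary, until the fan contains the ray opposite to that of $B$. Call the result $Y_t'$, and let $B'$ be the component that corresponds to this ray. The rest of the boundary consists of two disjoint chains from $B$ to $B'$.

On $Y_1'$ the character $\chi$ defines a ruling, with sections $B$ and $B'$. Its fibre class $F'$ is a combination, with positive coefficients, of the components of either chain. A rank count shows that the classes orthogonal to all components of both chains are the multiples of $F'$. These statements about homology hold for all $t$. In particular, every curve in $Y'_t$ has non-negative intersection with $F'$, because it is a component of at most one of the chains.

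Let $x\in B$ be a point that is not a node. By (c), a union of $J_t$-holomorphic spheres in the class $F'$ passes through $x$. Since $F'\cdot F'=0$, each of these spheres has zero intersection with $F'$.

Let $\Gamma$ be one of them that contains $x$. It is different from $B$ and from the components of the chains, so it is disjoint from both chains. Hence its class is $cF'$, where $c=\Gamma\cdot B$ is a positive integer. Comparing areas gives $c=1$, and the adjunction formula shows that $\Gamma$ is embedded.

Denote this sphere by $\Gamma_t(x)$. It is the only curve in the class $F'$ through $x$, so it is invariant. It is regular, so it depends smoothly on $t$ and $x$. It meets each of $B$ and $B'$ once, transversally.

In both cases, $\Gamma_1(x)$ is the closure of an orbit of the complexification of $T$.

*Step 4: the remaining blow-ups.*

Each point $y\in Q$ lies on $B$ or on $B'$, and so on a unique sphere $\Gamma_0(x)$. Let $x_1,\dots,x_l\in B$ be the distinct points $x$ that occur. Extend them to smooth paths $x_i(t)\in B\subset Y_t$ that avoid each other and the nodes, and write $\Gamma_{i,t}=\Gamma_t(x_i(t))$. If $y$ is the point where $\Gamma_{i,0}$ meets $B$ or $B'$, let $y_t$ be the point where $\Gamma_{i,t}$ meets the same curve. In this way the incidences between the points and the spheres do not depend on $t$.

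Choose a path of equivariant charts centered at $y_t$, whose first axis is $B$ or $B'$ and whose second axis is $\Gamma_{i,t}$. We take the chart to be holomorphic at $t=0$, and holomorphic and $T$-equivariant at $t=1$. By Lemma A.1, a small change of $J_t$ makes all these charts holomorphic. The change is trivial at $t=0$ and at $t=1$, and it keeps the boundary and the spheres $\Gamma_{i,t}$ holomorphic.

At $t=0$, the blow-ups that lie over $y$ form a sequence of blow-ups over the origin of the chart. Perform this same sequence in the chart at $y_t$, for all $t$ and all $y\in Q$. Call the result $M_t$. Then $M_0=M$, and each $M_t$ is tame by (c).

We claim that $T$ acts on $M_1$. In each chart it acts with weights $(0,\pm1)$. Blowing up a $T$-fixed point with weights $(u,v)$ produces the weights $(u,v-u)$ and $(u-v,v)$. So, as long as the blow-ups are $T$-equivariant, all weights over the origin have absolute value at most $2^k<|G|$.

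Hence $G$ acts non-trivially on each exceptional curve that is not fixed by $T$, and its only fixed points on such a curve are the two poles. The next center is fixed by $G$, so it is fixed by $T$. The claim follows by induction.

*Step 5: the curves.*

In $M_t$, take the components of the total transform of the boundary of $Y_t$, and the proper transforms of the images of the spheres $\Gamma_{i,t}$ in $Y_t$. If $G$ acts trivially on $\Sigma$, add one more fibre. We choose that fibre, for each $t$, to avoid the places where $J_t$ was changed in Step 4.

By the choice of axes in Step 4, the classes of these curves do not depend on $t$. Call these classes $d_1,\dots,d_r$. The curves are embedded, except that the image of $\Gamma_{i,t}$ may be singular at a node of $Y_t$, near which $J_t$ is integrable. This proves part 3.

A $T$-invariant curve in $M_1$ is either one of our curves or the closure of a general orbit. The class of a general orbit closure is that of the extra fibre, or is a non-negative combination of the components of the total transform of a chain. This proves part 2.

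Finally, trivialize the family $M_t$ equivariantly. Part 1 holds because $J_0$ was changed only slightly, and only away from $P$. If $\Sigma$ has positive genus, Step 2 is not needed, so $N_0=2^{k+1}$ suffices. ∎

**Remark 5.2.** For a small group, an exceptional curve in Step 4 can be fixed by $G$ without being fixed by $T$. Blowing up a general point of this curve preserves the $G$-action and destroys the $T$-action. This is how the construction fails for small orders.

## 6. Large order implies circle action

**Lemma 6.1.** *If $G$ is rotational and $|G|>N_0$, then $G$ lies in a torus that acts on $(M,\omega)$ in a Hamiltonian fashion.*

*Proof.* Take the data of Proposition 5.1, and let $C\subset H^2(M;\mathbb R)$ be the cone spanned by the $d_i$.

On $(M,J_1)$, every curve is homologous to a non-negative combination of $T$-invariant curves. This is standard for toric surfaces, and is proved in [K, Appendix C] for circle actions. The surface is ruled, so the classes of its curves span $H^2(M;\mathbb R)$. Hence $C$ is its closed cone of curves, and $C$ contains its dual cone, which is the nef cone.

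Each $d_i$ is represented by a $J_0$-holomorphic curve, so $[\omega]\cdot d_i>0$. Therefore $[\omega]$ lies in the interior of the dual cone, and hence in the interior of $C$.

By Proposition 2.1, for every $t$ the class $[\omega]$ contains a form that tames $J_t$. By averaging, we can take this form to be $G$-invariant, and for $t=1$ we can take a $T$-invariant form $\omega_1$. For $t=0$ we take $\omega$ itself.

Each of these forms tames $J_{t'}$ for all $t'$ near $t$, and two forms that tame the same structure are joined by a segment of symplectic forms. So $\omega$ is joined to $\omega_1$ by a piecewise linear path of $G$-invariant symplectic forms in the class $[\omega]$.

Moser's method gives a diffeomorphism $f$ that commutes with $G$ and satisfies $f^*\omega_1=\omega$. The torus $f^{-1}Tf$ preserves $\omega$ and contains $G$. A symplectic circle action on a compact four manifold is Hamiltonian if it has a fixed point [M1], so the action of this torus is Hamiltonian. ∎

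We can now prove the main theorem. Its hypotheses hold for every finite subgroup of $\mathrm{Ham}(M,\omega)$, because Hamiltonian diffeomorphisms have fixed points [MS]. When $\chi(M)\neq0$, the hypothesis on fixed points follows from the Lefschetz formula.

**Theorem 6.2.** *For every ruled symplectic four manifold $(M,\omega)$ there is a number $N$ with the following property. Let $G$ be a finite group of symplectomorphisms that acts trivially on homology and in which every element has a fixed point.*

1. *If $G$ is cyclic and $|G|>N$, then $G$ is contained in a Hamiltonian circle action.*
2. *In general, $G$ has a subgroup of index at most $N$ that is contained in a (possibly trivial) Hamiltonian torus.*

*If the base of the ruling has positive genus, part 1 holds as soon as $|G|>2^{\,b_2(M)-1}$, for every $\omega$.*

*Proof.* Take $N=144N_0$. A cyclic group is rotational by Lemma 3.3, and every finite cyclic subgroup of a torus lies in a sub-circle. So part 1 follows from Lemma 6.1. The last assertion follows in the same way, since $k=b_2(M)-2$.

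For part 2, take a rotational subgroup $H$ of index at most $144$. The constructions of section 3 for $G$ also serve for $H$. If $|H|>N_0$, apply Lemma 6.1 to $H$. Otherwise $|G|\le N$, and the trivial subgroup will do. ∎

**Corollary 6.3.** *Let $(M,\omega)$ be ruled.*

1. *$\mathrm{Ham}(M,\omega)$ has finite subgroups of arbitrarily large order if and only if $(M,\omega)$ admits a Hamiltonian circle action.*
2. *$\mathrm{Ham}(M,\omega)$ contains $\mathbb Z_n\times\mathbb Z_n$ for arbitrarily large $n$ if and only if $(M,\omega)$ is toric.*
3. *Every Hamiltonian diffeomorphism of finite order greater than $N$ is an automorphism of a Kähler structure whose Kähler form is $\omega$.*

*Proof.* Part 1 is immediate. For part 2, a subgroup of index at most $N$ in $\mathbb Z_n\times\mathbb Z_n$ is not cyclic when $n>N$, so a torus that contains it has dimension two. Part 3 holds because every Hamiltonian circle action on a compact four manifold preserves such a Kähler structure [K, section 7]. ∎

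**Corollary 6.4.** *If $M$ is ruled and simply connected, the finite subgroups of the full group $\mathrm{Symp}(M,\omega)$ have subgroups of bounded index that lie in Hamiltonian tori.*

*Proof.* The intersection form is negative definite on $[\omega]^\perp$. So only finitely many automorphisms of $H^2(M;\mathbb Z)$ preserve both this form and $[\omega]$. Apply Theorem 6.2 to the subgroup that acts trivially on homology, noting that $\chi(M)>0$. ∎

## Appendix A. Local modifications

We blend two almost complex structures $J$ and $J'$ that are close to each other by the formula
$$A(-A^2)^{-1/2},\qquad A=(1-\rho)J+\rho J',\tag{A.1}$$
where $\rho$ is a cut-off function and the square root is defined by its power series. The result is an almost complex structure close to $J$. It equals $J$ wherever $J=J'$, and it preserves every subspace that both $J$ and $J'$ preserve. It is invariant if $J$, $J'$ and $\rho$ are.

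**Lemma A.1.** *Let $J_t$ be a path of invariant almost complex structures, and let $y_t$ be a path of fixed points. We may also be given one invariant holomorphic curve through $y_t$, or two transverse ones, embedded near $y_t$ and varying smoothly with $t$. Consider equivariant charts centered at $y_t$ whose derivative at $y_t$ is complex linear and in which the given curves are axes.*

1. *Any two such charts, at $t=0$ and at $t=1$, are joined by a path of such charts.*
2. *Given a path of such charts, an arbitrarily $C^0$-small change of $J_t$, in an arbitrarily small neighborhood of $y_t$, makes them holomorphic near $y_t$ and keeps the curves holomorphic. At an end of the path where the chart is already holomorphic, no change is made.*

*Proof.* Straighten the curves by a smooth family of equivariant charts. By rescaling, any other chart deforms to its linear part, and the axes are preserved along the way. The admissible linear parts for a given $t$ form a torsor under a connected group, namely the group of equivariant complex linear automorphisms that preserve the axes. This gives part 1.

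For part 2, the standard structure of the chart agrees with $J_t$ at $y_t$, and both structures preserve the tangent spaces to the curves. Blend them by (A.1) on a small ball. ∎

**Lemma A.2.** *Let $E$ be an invariant embedded $J$-holomorphic sphere, and let $J$ be integrable near a finite set $P$ of fixed points. Then there are invariant structures, arbitrarily $C^0$-close to $J$ and equal to $J$ on a fixed neighborhood of $P$, for which a neighborhood of $E$ is biholomorphic to a neighborhood of the zero section in a line bundle.*

*Proof.* Near each point of $P\cap E$, choose equivariant holomorphic coordinates in which $E$ is an axis. These give a holomorphic structure on the normal bundle of $E$, and a holomorphic tubular map, near those points.

Using partitions of unity and averaging, extend them to an invariant holomorphic structure on the whole normal bundle and an equivariant tubular map whose derivative along $E$ is complex linear. The complex structure of the normal bundle then agrees with $J$ along $E$ and near $P\cap E$. Blend the two structures by (A.1) on a thin neighborhood of $E$. ∎

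**Lemma A.3.** *Let $\tau$ tame $J$, and let $J$ be integrable near a holomorphic sphere $E$ of self intersection $-1$. Then the blow-down of $J$ along $E$ is tamed by a form whose class is the push-forward of $[\tau]$.*

*Proof.* Identify a neighborhood of $E$ with the blow-up of a ball in $\mathbb C^2$. Choose a constant $\lambda>0$ and a function $u$ on $\mathbb{CP}^1$ such that, for
$$\varphi=\lambda\log|z|^2+u([z])+|z|^2,$$
the form $\kappa=dd^c\varphi$ has the same pullback to $E$ as $\tau$. Then $\kappa$ is Kähler near $E$, and $\kappa-\tau=d\gamma$ for a one-form $\gamma$ that vanishes at the points of $E$.

Take a cut-off function $\rho$ that equals $1$ near $E$ and satisfies $|d\rho|\le\epsilon/\operatorname{dist}(\cdot,E)$. The form
$$\tau+d(\rho\gamma)=(1-\rho)\tau+\rho\kappa+d\rho\wedge\gamma$$
tames $J$ when $\epsilon$ is small, and equals $\kappa$ near $E$.

Now replace $\varphi$ by a regularized maximum of $\varphi$ and $|z|^2-K$, with $K$ large. This function is smooth and strictly plurisubharmonic near the origin of the ball, and it equals $\varphi$ outside a small neighborhood of the origin. It defines the required form. ∎
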